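\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The Poincar\'e series of the tropical Kawazumi-Zhang invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} G. Bossard, A. Kleinschmidt and B. Pioline conjectured that the
Kawazumi-Zhang invariant in genus~$2$ is the value at $s=1$ of the analytically
continued Poincar\'e series of its tropical limit. Working with tempered
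distributions, we show that this series cannot be continued across the line
$\re s=1$. We prove that the identity is true if one continues term by term in
the spectral expansion, and that it is true as a one-sided limit under the
generalized Riemann hypothesis.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $\HH_2$ be the Siegel upper half space of degree~$2$, with points
$\Omega=X+iY$, and let $\Gamma=\mathrm{Sp}_4(\Z)$. Let $\varphi$ be the invariant
of compact Riemann surfaces introduced by N.~Kawazumi \cite{ka} and S.-W.~Zhang
\cite{zh}, in Zhang's normalization. In genus~$2$ it is a $\Gamma$-invariant
function on $\HH_2$, with a logarithmic singularity along the products of elliptic
curves. Its tropical limit is the $\GL_2(\Z)$-invariant function of $Y$ given, for
$L_1,L_2,L_3\geq 0$, by:
\[ \varphi^{\tr}(Y)=\frac{\pi}{6}\left(L_1+L_2+L_3-\frac{5L_1L_2L_3}{\det Y}\right)
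\, , \qquad Y=\begin{pmatrix}L_1+L_3&L_3\\L_3&L_2+L_3\end{pmatrix} \, , \]
see \cite{dgpr}. This is Zhang's non-archimedean invariant of the theta graph with
edge lengths $2\pi L_i$, which was computed by R.~de~Jong \cite{dj}. We write:
\[ Y=\frac{t}{y}\begin{pmatrix}1&x\\x&x^2+y^2\end{pmatrix} \, , \qquad
\tau=x+iy \, , \qquad \varphi^{\tr}(Y)=\frac{\pi}{6}\,t\,A(\tau) \, . \]
Let $\Gamma_\infty=\GL_2(\Z)\ltimes\Z^3$ be the Siegel parabolic subgroup of
$\Gamma$, and let $\cX$ be the modular curve $\SL_2(\Z)\backslash\HH_1$. For a
function $f$ on $\cX$ which is even in $x$ we put:
\[ E(s,f)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\big(t^sf(\tau)\big)\circ\gamma \, , \qquad P(s)=\frac{\pi}{6}E(s,A) \, . \]
The series $P(s)$ converges for $\re s>6$, and its seed at $s=1$ is
$\varphi^{\tr}$.

In \cite[(1.21)]{bkp} G.~Bossard, A.~Kleinschmidt and B.~Pioline propose the
identity:
\begin{equation} \label{conj}
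\varphi=\lim_{s\to1}P(s) \, ,
\end{equation}
where the limit is to be taken after analytic continuation (their parameter is
$\epsilon=(s-1)/2$). It would recover the archimedean invariant from the
non-archimedean one. It is also one of the two claims from which they deduce
that two proposals for the exact $\nabla^6\mathcal{R}^4$ coupling in string theory
agree. They give evidence for it, but no proof (\emph{op.~cit.}, Appendix~A),
starting from Pioline's representation of $\varphi$ as a theta lift \cite{pi}.

We determine in what sense (\ref{conj}) is true. Let $\Delta$ be the invariant
Laplacian of $\HH_2$, and let $\cS$ be the space of smooth functions $F$ on
$\Gamma\backslash\HH_2$ such that all $\Delta^nF$ decrease rapidly. Its dual $\cS'$
is the space of tempered distributions, and contains all functions of moderate
growth. All limits and continuations below are taken weakly in $\cS'$. A family is
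called meromorphic if locally it becomes holomorphic upon multiplication by a
non-zero polynomial in~$s$.

Let $\xi(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w)$. Take an orthonormal basis of real
Hecke-Maass cusp forms on $\cX$, and let $\cF$ be the set of even forms $f$ in this
basis with $L(\frac12,f)\neq0$.

\begin{thm} \label{main}
\begin{itemize}
\item[(i)] The series $P(s)$ continues meromorphically to $\re s>\frac32$. It has
no meromorphic continuation to any connected open set which contains this half
plane and meets the line $\re s=1$.
\item[(ii)] Assume the Riemann hypothesis for $\zeta(w)$ and for $L(w,f)$, for all
$f\in\cF$. Then $P(s)$ continues meromorphically to $\re s>1$, the product
$\xi(2s-2)P(s)$ is holomorphic for $1<\re s<\frac32$, and:
\[ \lim_{s\downarrow1}P(s)=\varphi \, . \]
\item[(iii)] Conversely, if $P(s)$ continues meromorphically to $\re s>1$ and
$\xi(2s-2)P(s)$ is holomorphic for $1<\re s<\frac32$, then the Riemann hypothesis
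holds for $L(w,f)$, for all $f\in\cF$.
\end{itemize}
\end{thm}

So (\ref{conj}) is false if it is read, as one does for Eisenstein series, as a
statement about a meromorphic family near $s=1$. For the one-sided limit our result
is conditional, and part (iii) shows how the hypothesis enters. We make no claim
about pointwise convergence.

No hypothesis is needed if one first expands $A$ in eigenfunctions and then
continues each term to $s=1$. Let $\cE(s)=E(s,1)$ be the Siegel Eisenstein series,
and put:
\[ k(u)=\frac{\xi(u)\,\xi(u+1)}{\xi(2u-1)\,(4-u)(3+u)} \, . \]
We write $\int_{(c)}$ for the integral upwards along the line $\re u=c$.

\begin{thm} \label{spectral}
For $f\in\cF$ the series $E(s,f)$ is holomorphic at $s=1$, and we have:
\[ \begin{split}
\varphi=\frac32&+\frac{\pi}{6}\sum_{f\in\cF}\langle A,f\rangle\,E(1,f) \\
&+\frac{1}{4i}\int_{(1/2)}k(u)\,\cE(u+1)\,du+\pi\Res_{u=1}k(u)\,\cE(u+1) \, ,
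\end{split} \]
where the sum and the integral converge in $\cS'$.
\end{thm}

This is the spectral decomposition of $\varphi$. The constant $\frac32$, which
will come from a pole crossing the contour of integration, agrees with the mean
value of $\varphi$ found in \cite{dgpr}. The $E(1,f)$ are multiples of the residual
forms attached to the Siegel parabolic in \cite{kim}. Their appearance is in line
with the work of E.~Lapid and O.~Offen \cite{lo} on the spectrum distinguished by
$\SL_2\times\SL_2$.

Throughout, a subscript $0$ denotes the constant term, that is, the mean over $X$
modulo~$1$, or over $x$ modulo~$1$ for a function on $\cX$. The letters $C$ and $N$
denote constants which may change from line to line.

\section{The tropical invariant}

Let $\Delta_\tau=y^2(\partial_x^2+\partial_y^2)$, and give $\cX$ the measure
$y^{-2}dx\,dy$. Let $E_u$ be the Eisenstein series on $\cX$ with constant term
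$y^u+c(2u-1)y^{1-u}$, where $c(w)=\xi(w)/\xi(w+1)$. This section contains the
spectral expansion of $A$. The ingredients are known (\emph{cf.} \cite{bkp},
\cite{gv}), but we need the exact constants.

If $f$ is an even Hecke-Maass cusp form with $\Delta_\tau f=u(u-1)f$, or if
$f=E_u$, we write $u=\frac12+ir$ and:
\[ \Lambda(w,f)=\pi^{-w}\,\Gamma\Big(\frac{w+ir}{2}\Big)
\Gamma\Big(\frac{w-ir}{2}\Big)L(w,f)=\Lambda(1-w,f) \, . \]
In particular $\Lambda(s-\frac12,E_u)=\xi(s+u-1)\,\xi(s-u)$. We put:
\[ a(u)=\frac{6\,\xi(u)^2}{\xi(2u-1)\,(4-u)(3+u)} \, , \]
so that $a(u)E_u$ is invariant under $u\mapsto1-u$.

\begin{thm} \label{tropical}
In $L^1(\cX)$ we have:
\[ A=\sum_{f\in\cF}\langle A,f\rangle f+\frac{1}{4\pi i}\int_{(1/2)}a(u)E_u\,du
+\Res_{u=1}a(u)E_u \, . \]
The coefficients $\langle A,f\rangle$, and the coefficients $a(u)$ of $f=E_u$ for
$\re u=\frac12$, are of the form $\beta(f)\Lambda(\frac12,f)$ with:
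\[ \beta(f)\ll(1+|r|)^Ne^{\pi|r|/2} \, . \]
For $f\in\cF$ the coefficient $\langle A,f\rangle$ is non-zero.
\end{thm}

\begin{proof} On the ideal triangle with vertices $0,1,\infty$ we have:
\[ A=y+\frac{6x^2-6x+1}{y}+\frac{5x^2(1-x)^2}{y^3} \, . \]
Hence $\Delta_\tau A=12A$ inside the triangle, and $\partial_xA$ jumps by $-12/y$
across $x=0$. Thus:
\begin{equation} \label{laplaceA}
(12-\Delta_\tau)A=12\,\nu \, ,
\end{equation}
where $\nu$ is arc length on the $\SL_2(\Z)$-translates of the imaginary axis.

The function $A$ is even, hence orthogonal to the odd cusp forms. For an even form
$f=\rho\sum_{n\neq0}\lambda_f(|n|)\sqrt{y}\,K_{ir}(2\pi|n|y)e^{2\pi inx}$ with
$\lambda_f(1)=1$ we find:
\[ (4-u)(3+u)\langle A,f\rangle=12\int_1^\infty f(iy)\,\frac{dy}{y}
=3\rho\,\Lambda(\tfrac12,f) \, . \]
Both $\rho$ and $1/\xi(2ir)$ are $O((1+|r|)^Ne^{\pi|r|/2})$, see \cite{iw}. This
gives the statements on the coefficients.

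We have $A_0=y+\frac16y^{-3}$ for $y>\frac12$. As $A\ll E_{1+\eta}$ for each
$\eta>0$, we have $A_0\ll y^{-\eta}$ for small $y$. Modulo integer translations,
the support of $\nu$ consists of the imaginary axis, which contributes $y$ to
$\nu_0$, and one half circle of radius $R=1/(2qq')$ for each pair $(q,q')$ of
coprime positive integers. The latter contributes $2Ry/\sqrt{R^2-y^2}$ for $y<R$.
For $\re u>1$ it follows that:
\[ \int_0^\infty(\nu_0-y)\,y^{u-2}\,dy
=\frac{\sqrt{\pi}\,\Gamma(\frac u2)}{2^u\,\Gamma(\frac{u+1}{2})}
\,\frac{\zeta(u)^2}{\zeta(2u)}=\frac{\xi(u)^2}{2\,\xi(2u)} \, . \]
By (\ref{laplaceA}) the same transform of $A_0-y$ equals $a(1-u)$ for $1<\re u<4$.
We invert, and move the contour from $\re u=2$ to $\re u=\frac12$, which is allowed
since $a(1-u)\ll|u|^{-2+\eta}$ there for large $|u|$. As $a(u)$ has a simple pole
with residue~$1$ at $u=1$, the result reads:
\[ A_0=\frac{1}{2\pi i}\int_{(1/2)}a(1-u)\,y^{1-u}\,du
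+\Res_{u=1}\big(a(u)y^u+a(1-u)y^{1-u}\big) \, . \]
This is the constant term of the sum of the last two terms in the theorem. The
integral in the theorem converges in $L^2(\cX)$, and
$A-\Res_{u=1}a(u)E_u=O(\log y)$ in the cusp. So what is left of $A$ is square
integrable and cuspidal, and the expansion follows.
\end{proof}

\section{The archimedean invariant}

Let $\Delta$ be normalized so that it acts on functions of $Y$ as
$\frac12\Delta_\tau+\frac12\,t\partial_t(t\partial_t-3)$. In this section we find
the constant term of $\varphi$ for all $Y$, and show that it characterizes
$\varphi$. By a Klingen series we mean the sum of the translates of
$h(\det Y/Y_{11})\,f(\Omega_{11})$ under $\Gamma$ modulo the Klingen parabolic,
where $h\in C_c^\infty(\R_{>0})$ and $f$ is a Maass cusp form on $\cX$. Let $\cS_1$
be the span of the Klingen series and of the Maass cusp forms on
$\Gamma\backslash\HH_2$. Its elements lie in $\cS$ and have vanishing constant term
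\cite[II.1]{mw}. The space $\cS_1$ is stable under convolution with integrable
point-pair invariants of compact support.

\begin{thm} \label{archimedean}
The function $\varphi$ is the unique element of $\cS'$ which vanishes on $\cS_1$
and has constant term:
\[ \varphi_0=\frac{\pi}{6}\,t\,A(\tau)+\frac{1}{2i}\int_{(-2)}k(u)\,t^{u+1}\,du
\, . \]
\end{thm}

Let $\delta$ be the induced volume measure on the $\Gamma$-translates of the locus
$\Omega_{12}=0$. We use two known facts.
\begin{itemize}
\item By \cite{dgpr}, the function $\varphi$ is integrable on
$\Gamma\backslash\HH_2$ and satisfies $(5-\Delta)\varphi=\kappa\delta$ for a
constant $\kappa>0$.
\item By the Fourier expansion in \cite{pi}, for $\tau$ in a compact set and $t$
large we have:
\begin{equation} \label{pioline}
\varphi_0=\frac{\pi}{6}\,t\,A(\tau)+\frac{5\,\zeta(3)}{4\pi^2t^2} \, .
\end{equation}
\end{itemize}
We start with the analogue of the theorem for $\delta$.

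\begin{lem} \label{humbert}
The measure $\delta$ vanishes on $\cS_1$. Its constant term is the sum of a
non-negative generalized function which is homogeneous of degree~$1$ in $Y$ and of
the function:
\[ m(t)=C\,t\sum_{1\leq n<1/(2t)}\ \prod_{p\mid n}\Big(1+\frac1p\Big) \, , \]
where $C>0$.
\end{lem}

\begin{proof} Up to a constant, $\langle\delta,F\rangle$ is the period of $F$ over
$H(\Z)\backslash H(\R)$ with $H=\SL_2\times\SL_2$. For cusp forms this period
vanishes by \cite{agr}. A Klingen series is a sum over the primitive vectors
$e\in\Z^4$, and the term of $e$ is a function of the length of $e$ times the value
of $f$ at the lattice $e^\perp/e$. The sum of the absolute values is bounded, so we
may unfold along the $H(\Z)$-orbits. Write $e=(e_1,e_2)$ in $\Z^2\oplus\Z^2$. If
$e_1$ or $e_2$ is zero, the stabilizer of $e$ in $H$ maps onto $\SL(e^\perp/e)$.
Otherwise it is generated by the transvections along $e_1$ and $e_2$, and maps onto
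a one-dimensional unipotent subgroup. In the first case the unfolded integral
contains the integral of $f$ over $\cX$, and in the second case the integral of $f$
over a closed horocycle. Both are zero.

The translates of $\Omega_{12}=0$ are the loci $\ell(\Omega)=0$, where:
\[ \ell(\Omega)=n\det\Omega+b_1\Omega_{11}+b_2\Omega_{12}+b_3\Omega_{22}+n' \]
has integer coefficients with $b_2^2-4b_1b_3+4nn'=1$, and is taken up to sign. The
measure on such a locus is a fixed multiple of $\det Y$ times the Dirac function of
$\C$ evaluated at $\ell(\Omega)$. The loci with $n=0$ contribute a locally finite
sum of terms $\det Y\cdot\delta_\R(b_1Y_{11}+b_2Y_{12}+b_3Y_{22})$ to $\delta_0$,
and these are homogeneous of degree~$1$.

Let $n>0$, and write $b_2=2b+1$. Modulo integer translations, the loci correspond
to the solutions of $b_1b_3\equiv b(b+1)$ modulo $n$. This quadric is smooth over
$\Z$ and has $p^2+p$ points modulo $p$, so there are $n^2\prod_{p\mid n}(1+1/p)$
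loci. After a real translation we have $\ell=n(\det\Omega+1/(4n^2))$. The integral
of the measure over all real $X$ is invariant under $\SL_2(\R)$, so we may assume
that $Y$ is $t$ times the identity. Then $\det\Omega=\det X-t^2+it\,\tr X$, and the
integral is a fixed multiple of $t/n^2$ if $t<1/(2n)$, and zero if $t>1/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{archimedean}]
Suppose that $T\in\cS'$ vanishes on $\cS_1$ and that $T_0=0$. Convolving $T$ with a
smooth point-pair invariant of compact support gives a function of moderate growth
whose cuspidal components along all parabolic subgroups, the full group included,
are zero. Such a function vanishes \cite[I.3.4]{mw}. Hence $T=0$, which proves
uniqueness.

Let $g=\int_0^\infty e^{-5v}p_v\,dv$, with $p_v$ the heat kernel of $\HH_2$. This is
a positive integrable fundamental solution of $5-\Delta$, and $|\nabla g|\ll g$ away
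from the pole. Let $g_R$ be $g$ times a smooth cut-off at distance $R$, with bounded
derivatives. Then $(5-\Delta)g_R$ is the Dirac mass plus a function whose $L^1$-norm
tends to zero. As $\varphi$ is integrable, $\kappa\,\delta*g_R$ tends to $\varphi$
in $L^1(\Gamma\backslash\HH_2)$. By Lemma~\ref{humbert} it follows that $\varphi$
vanishes on $\cS_1$. It also follows that $\varphi_0=\kappa\,\delta_0*g$.

Convolution commutes with the action of $\GL_2(\R)$ on $Y$. Therefore
$\varphi_0=t\,B(\tau)+\psi(t)$ for some function $B$, where $\psi=\kappa\,m*g$. For
$-3<\re u<4$ we have:
\[ t^{u+1}*g=\frac{2\,t^{u+1}}{(4-u)(3+u)} \, , \]
with absolute convergence. For $\re u<-1$ we have:
\[ \int_0^\infty m(t)\,t^{-u-1}\,\frac{dt}{t}
=C\,\frac{2^u}{-u}\,\frac{\zeta(-u)\zeta(1-u)}{\zeta(2-2u)}
=\frac{C}{2\pi}\,\frac{\xi(u)\,\xi(u+1)}{\xi(2u-1)} \, . \]
By Mellin inversion there is a constant $C'$ with:
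\[ \psi(t)=\frac{C'}{2\pi i}\int_{(-2)}k(u)\,t^{u+1}\,du \, . \]
For $t>\frac12$ we can move the contour to $-\infty$, passing only the pole at
$u=-3$. As $\xi(3)=\zeta(3)/(2\pi)$, $\xi(4)=\pi^2/90$ and $\xi(8)=\pi^4/1575$ we
get:
\[ \psi(t)=C'\,\frac{\xi(3)\,\xi(4)}{7\,\xi(8)}\,t^{-2}
=C'\,\frac{5\,\zeta(3)}{4\pi^3t^2} \, . \]
Comparison with (\ref{pioline}) gives $B=\frac{\pi}{6}A$ and $C'=\pi$.
\end{proof}

\section{The Eisenstein series}

Let $f$ be an even form in our basis, or an Eisenstein series $E_u$. The aim of
this section is a bound for $E(s,f)$ which is uniform in $f$. We first recall three
formulas from the general theory \cite{la}, \cite{mw}; see \cite{kim} for the case
of $\mathrm{Sp}_4$. For a cusp form $f$ we have:
\begin{equation} \label{ctcusp}
E(s,f)_0=\big(t^s+M(s,f)\,t^{3-s}\big)f \, , \quad
M(s,f)=\frac{\Lambda(s-\frac32,f)\,\xi(2s-3)}{\Lambda(s-\frac12,f)\,\xi(2s-2)} \, .
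\end{equation}
The Siegel Eisenstein series satisfies $\cE(0)=1$ and:
\begin{equation} \label{ctsiegel}
\cE(u+1)_0=t^{u+1}+c(u)\,t\,E_u
+\frac{\xi(u-1)\,\xi(2u-1)}{\xi(u+1)\,\xi(2u)}\,t^{2-u} \, .
\end{equation}
Finally $E(s,E_u)$ is the Eisenstein series of the Borel subgroup, and one of its
functional equations is:
\begin{equation} \label{borel}
E(s,E_u)=c(s-u-1)\,E(u+1,E_{s-1}) \, .
\end{equation}
Note that $E_u$ equals~$1$ at $u=0$. We define:
\begin{gather*}
D(s,u)=(s+u-3)(s-u-2)(s+u-1)(s-u) \, , \\
J(s,f)=(s-1)(s-2)\,D(s,u)\,\xi(2s-2)\,\Lambda(s-\tfrac12,f)\,E(s,f) \, .
\end{gather*}

\begin{thm} \label{bound}
The family $J(s,f)$ is entire in $s$, and $J(s,E_u)$ is holomorphic in $(s,u)$ away
from the poles of $E_u$. For $F\in\cS$ and every $n$ we have:
\[ \langle J(s,f),F\rangle\ll(1+|r|)^{-n}e^{-\pi|r|/2} \, , \]
uniformly for $f$ cuspidal or $f=E_u$ with $\re u=\frac12$, and for $s$ in a compact
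subset of the strip $-4\leq\re s\leq7$. The implied constant is a continuous
seminorm of $F$.
\end{thm}

We deduce this from an integral representation. It uses a theta function, made
rapidly decreasing by a differential operator in the manner of S.~Kudla and
S.~Rallis \cite{kr}. For $\lambda=(\lambda',\lambda'')\in\Z^2\oplus\Z^2$ let
$|\lambda|^2$ be the squared length of $\Omega\lambda'+\lambda''$ for the hermitian
form $Y^{-1}$. Let $\|\Omega\|$ be the maximum of $1$ and the $|\lambda|^{-2}$ with
$\lambda\neq0$. Denote the symplectic form on $\Z^4$ by $[\cdot,\cdot]$. For
$z\in\HH_1$ with imaginary part $v$ we put:
\begin{gather*}
Q(\lambda_1,\lambda_2)=y^{-1}|\lambda_1+x\lambda_2|^2+y\,|\lambda_2|^2 \, , \\
\Theta(z,\tau,\Omega)=v^2\sum_{\lambda_1,\lambda_2\in\Z^4}
\exp\big(-\pi v\,Q(\lambda_1,\lambda_2)+2\pi i\,[\lambda_1,\lambda_2]\re z\big) \, .
\end{gather*}
This is Siegel's theta function of an even unimodular lattice of signature $(4,4)$.
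It is invariant under $\SL_2(\Z)$ in $z$ and in $\tau$, and under $\Gamma$ in
$\Omega$. Let:
\[ \cD=(\Delta_z-\Delta_\tau)^2-2(\Delta_z+\Delta_\tau) \, . \]

\begin{lem} \label{theta}
For $z,\tau$ in the standard fundamental domain and every $n$ there is an $N$ with
$\cD\Theta\ll(vy)^{-n}\|\Omega\|^N$. For an absolute constant $C\neq0$ we have:
\[ J(s,f)=C\,(s-1)(s-2)\,\xi(2s-2)
\int_{\cX\times\cX}\cD\Theta(z,\tau,\Omega)\,E_{s-1}(z)\,f(\tau) \, . \]
\end{lem}

\begin{proof} On a joint eigenfunction of $\Delta_z$ and $\Delta_\tau$ with
eigenvalues $(s-1)(s-2)$ and $u(u-1)$ the operator $\cD$ acts by $D(s,u)$. In
particular, on functions of $v$ and $y$ it is divisible by
$v\partial_v+y\partial_y-2$. So it kills the terms of $\Theta$ with $\lambda_2=0$,
which are homogeneous of degree~$2$ in $(v,y)$. Each of the other terms contains the
factor $\exp(-\pi vy|\lambda_2|^2)$, and the estimate follows. By
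$\SL_2(\Z)$-invariance in $\tau$, the operator $\cD$ kills all terms in which
$\lambda_1$ and $\lambda_2$ are dependent.

Let $\re s$ be large. Unfolding $E_{s-1}(z)$ imposes $[\lambda_1,\lambda_2]=0$.
Integrating by parts, first in $v$ and then in $\tau$, we see that the integral in
the lemma equals:
\[ D(s,u)\int_{\cX}f(\tau)\sum\Gamma(s)\big(\pi Q(\lambda_1,\lambda_2)\big)^{-s}
\, , \]
where the sum is over the independent pairs with $[\lambda_1,\lambda_2]=0$. There
are no boundary terms, as the sum and its invariant derivatives are
$O(y^{10-\re s})$ in the cusp.

Such a pair is a basis of a sublattice, of some index $d$, of a Lagrangian direct
summand of $\Z^4$. These summands are indexed by $\Gamma_\infty\backslash\Gamma$,
and the standard one has Gram matrix $Y^{-1}$. For a pair in the standard summand we
have $Q=(2d/t)\cosh\mathrm{dist}(\tau,\tau')$, where $\tau'$ represents the shape of
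the sublattice. The Selberg transform of $\exp(-2\pi v\cosh\mathrm{dist})$ is
$2v^{-1/2}K_{ir}(2\pi v)$. Hence, with $w=s-\frac12$:
\[ \int_{\HH_1}\Gamma(s)(\pi Q)^{-s}f(\tau)
=\frac12\Big(\frac td\Big)^s\pi^{-w}\,\Gamma\Big(\frac{w+ir}{2}\Big)
\Gamma\Big(\frac{w-ir}{2}\Big)f(\tau') \, . \]
Summing $f(\tau')$ over the sublattices of index $d$ gives $\sqrt{d}\,\lambda_f(d)$
times the value of $f$ at the shape of $Y$. The sum over $d$ and over the summands
is therefore a fixed non-zero multiple of $\Lambda(s-\frac12,f)E(s,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The function $(s-1)(s-2)\xi(2s-2)E_{s-1}(z)$ is entire in $s$, invariant under
$s\mapsto3-s$, and bounded by a power of $v$ in vertical strips. By
Lemma~\ref{theta} we obtain the holomorphy of $J$, the equation $J(s,f)=J(3-s,f)$,
and the boundedness of $J(s,f)(\Omega)$ in vertical strips.

On the fundamental domain we have $|f|\ll(1+|r|)^Ny$, see \cite{iw}. So on the line
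$\re s=7$ the series $E(s,f)$ is bounded by a multiple of $(1+|r|)^NE(7,E_2)$. By
Stirling's formula we get on this line:
\[ J(s,f)(\Omega)\ll(1+|r|)^Ne^{-\pi|r|/2}\,\|\Omega\|^N \, , \]
since the decay of $\xi(2s-2)$ absorbs all powers of $|s|$. The functional equation
and the Phragm\'en-Lindel\"of principle extend this bound to $-4\leq\re s\leq7$.
Now $J(s,f)$ is an eigenfunction of $\Delta$ with eigenvalue
$\frac12(s(s-3)-\frac14-r^2)$. Moving powers of $\Delta$ onto $F$ we gain any power
of $1+|r|$.
\end{proof}

\section{The limit}

Let $\alpha(f)=\beta(f)\Lambda(\frac12,f)$ be the coefficient of $f$ in
Theorem~\ref{tropical}. Here we prove Theorem~\ref{spectral} and the positive
statements of Theorem~\ref{main}. Everything is based on the identity:
\begin{equation} \label{ratio}
\alpha(f)E(s,f)=\frac{\Lambda(\frac12,f)}{\Lambda(s-\frac12,f)}\cdot
\frac{\beta(f)\,J(s,f)}{(s-1)(s-2)\,\xi(2s-2)\,D(s,u)} \, .
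\end{equation}
By Theorems \ref{tropical} and \ref{bound} the numbers
$\beta(f)\langle J(s,f),F\rangle$ decrease faster than any power of $|r|$. The
function $(s-1)\xi(2s-2)$ is holomorphic and non-zero at $s=1$.

\begin{proof}[Proof of Theorem \ref{spectral}]
By (\ref{ratio}) the series $E(s,f)$ is holomorphic at $s=1$ for $f\in\cF$. From
(\ref{borel}) and $a(u)c(-u)=6k(u)$ we get:
\begin{equation} \label{special}
a(u)\,E(1,E_u)=6\,k(u)\,\cE(u+1) \, .
\end{equation}
At $s=1$ the first factor in (\ref{ratio}) is~$1$. By Weyl's law it follows that the
sum and the integral in the theorem converge. Let $\Phi$ be the right hand side of
the asserted identity.

By unfolding, $E(s,f)$ vanishes on every $F\in\cS$ with $F_0=0$ when $\re s$ is
large, and this persists under continuation. So $\Phi$ vanishes on $\cS_1$, and by
Theorem~\ref{archimedean} it suffices to show that $\Phi_0=\varphi_0$.

For $f\in\cF$ we have $M(1,f)=0$, because $\xi$ has a pole at~$0$. Thus
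$E(1,f)_0=tf$. From (\ref{ctsiegel}) we get:
\[ k(u)\,\cE(u+1)_0=k(u)\,t^{u+1}+k(1-u)\,t^{2-u}+\frac{t}{6}\,a(u)E_u \, . \]
The function $k$ is holomorphic at $u=1$. Using Theorem~\ref{tropical} we find:
\[ \Phi_0=\frac{\pi}{6}\,t\,A+\frac32+\frac{1}{2i}\int_{(1/2)}k(u)\,t^{u+1}\,du
-\pi\Res_{u=0}k(u)\,t^{u+1} \, . \]
In the strip $-2\leq\re u\leq\frac12$ we have $k(u)\ll|u|^{-3/2}$ for large $|u|$,
and the only poles of $k$ are at $u=0$ and $u=-1$. The second one is simple, with
residue:
\[ -\frac{\xi(2)}{10\,\xi(4)}=-\frac{3}{2\pi} \, . \]
Moving the contour to $\re u=-2$ we obtain the expression of
Theorem~\ref{archimedean}.
\end{proof}

We turn to the continuation of $P(s)$. For $F\in\cS$ and $\re s>6$ the function
$\int_0^\infty|F|_0\,t^{\re s-4}\,dt$ is bounded on $\cX$, as $\|\Omega\|\gg t$. By
unfolding, $f\mapsto\langle E(s,f),F\rangle$ is then continuous on the even part of
$L^1(\cX)$. So Theorem~\ref{tropical} gives $\frac{6}{\pi}P=P_1+P_2+P_3$, with:
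\begin{gather*}
P_1(s)=\sum_{f\in\cF}\langle A,f\rangle\,E(s,f) \, , \qquad
P_2(s)=\frac{1}{4\pi i}\int_{(1/2)}a(u)\,E(s,E_u)\,du \, , \\
P_3(s)=\Res_{u=1}a(u)\,E(s,E_u) \, .
\end{gather*}
The term $P_3$ is meromorphic on $\C$ by Theorem~\ref{bound}.

Let $\sigma=\frac32$, or $\sigma=1$ under the hypothesis of Theorem~\ref{main}(ii).
The functions $L(s-\frac12,f)$ which occur have no zeros for $\re s>\sigma$. On
compact sets they are $O(|r|^N)$ for large $|r|$, and their logarithms are bounded
for $\re s\geq6$. By the Borel-Carath\'eodory inequality their inverses are
$O(|r|^N)$ on compact subsets of $\re s>\sigma$. The same then holds for the first
factor in (\ref{ratio}). Therefore $P_1$ continues meromorphically to
$\re s>\sigma$, and the integral $P_2$ is meromorphic there off the line
$\re s=\frac52$.

When $s$ crosses this line from the right, the poles $u=s-2$ and $u=3-s$ of the
integrand cross the contour in opposite directions. By the symmetry $u\mapsto1-u$
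their residues are opposite. Indenting the contour to the right of both poles, we
see that $P_2$ continues meromorphically across the line, and that for
$\sigma<\re s<\frac52$ we have:
\begin{equation} \label{continued}
\frac{6}{\pi}P=P_1+P_2+P_3+P_4 \, , \qquad P_4(s)=-\Res_{u=s-2}a(u)\,E(s,E_u) \, .
\end{equation}
This proves the first statement of Theorem~\ref{main}(i).

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We have just obtained the continuation to $\re s>1$. For $1<\re s<\frac32$ the
function $D(s,u)\Lambda(s-\frac12,f)$ does not vanish if $f\in\cF$, or if $f=E_u$
with $\re u=\frac12$ or $u=1$. So $\xi(2s-2)P_j(s)$ is holomorphic in this strip for
$j=1,2,3$. For $j=4$ the same follows from:
\[ P_4(s)=\frac{a(s-2)\,J(s,E_{s-2})}
{2\xi(2)\,(s-1)(s-2)(2s-5)(2s-3)\,\xi(2s-3)\,\xi(2s-2)} \, . \]
This formula also shows that $P_4$ is holomorphic at $s=1$. By (\ref{borel}) we have
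$P_4(s)=a(s-2)E(s-1,E_{s-1})/\xi(2)$. By Theorem~\ref{bound} the family $E(s,E_u)$
is holomorphic at $(s,u)=(0,0)$, where its value is $\cE(0)=1$. Hence:
\[ \frac{\pi}{6}P_4(1)=\frac{\pi}{6}\cdot\frac{a(-1)}{\xi(2)}=\frac32 \, . \]

Near $(s,u)=(1,1)$ the inverse of $D(s,u)\,\xi(s+u-1)\,\xi(s-u)$ is holomorphic. So
the only polar divisor of $a(u)E(s,E_u)$ there is $u=1$. It follows that $P_3$ is
holomorphic at $s=1$, and (\ref{special}) gives
$P_3(1)=6\Res_{u=1}k(u)\,\cE(u+1)$.

Under our hypothesis, the Hadamard products show that $|\Lambda(w,f)|$ for
$f\in\cF$, and $|w(w-1)\xi(w)|$, increase along horizontal lines in
$\re w\geq\frac12$. Hence the first factor in (\ref{ratio}) is bounded, uniformly
for real $s\in(1,\frac54]$ and for all $f$ occurring in $P_1$ and $P_2$. By dominated
convergence we may let $s\downarrow1$ under the sum and under the integral. By
(\ref{special}) and (\ref{continued}) the limit of $P(s)$ is the right hand side of
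Theorem~\ref{spectral}, which is $\varphi$.
\end{proof}

\section{The natural boundary}

Let $U$ be a connected open set containing the half plane $\re s>\frac32$, and
suppose that $P(s)$ continues meromorphically to $U$. We finish the proof of
Theorem~\ref{main} by showing that zeros of $L$-functions produce poles of $P(s)$.
No hypothesis on these zeros is made here.

\begin{lem} \label{zeros}
Let $f\in\cF$, and let $s_0\in U$ with $\re s_0>\frac12$. If $L(s-\frac12,f)$ has a
zero of order $n\geq1$ at $s_0$, then $\xi(2s-2)P(s)$ has a pole of order at
least~$n$ at $s_0$.
\end{lem}

\begin{proof} For $h\in C_c^\infty(\R_{>0})$ let $F\in\cS$ be the sum of the
translates of $h(t)f(\tau)$ over $\Gamma_\infty\backslash\Gamma$. Its constant term
is $f(\tau)$ times a function of $t$ \cite[II.1]{mw}. Unfolding $P(s)$ and $E(s,f)$
we get, for $\re s>6$:
\[ \langle P(s),F\rangle=\frac{\pi}{6}\langle A,f\rangle\,\langle E(s,f),F\rangle
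\, . \]
Put $\tilde{h}(s)=\int_0^\infty h(t)\,t^{s-4}\,dt$. Unfolding $F$ and using
(\ref{ctcusp}) we get:
\[ \langle P(s),F\rangle
=C\,\langle A,f\rangle\big(\tilde{h}(s)+M(s,f)\,\tilde{h}(3-s)\big) \, , \]
with $C\langle A,f\rangle\neq0$. This identity extends to $U$. Choose $h$ with
$\tilde{h}(3-s_0)\neq0$. As $L(w,f)$ has no zeros for $\re w\geq1$, we have
$\frac12<\re s_0<\frac32$. In this strip $\Lambda(s-\frac32,f)\,\xi(2s-3)$ has no
zeros, by the functional equations. So $\xi(2s-2)M(s,f)$ has a pole of order $n$ at
$s_0$. Since $L(\frac12,f)\neq0$ we have $s_0\neq1$, so that
$\xi(2s-2)\tilde{h}(s)$ is holomorphic at $s_0$.
\end{proof}

Theorem~\ref{main}(iii) is an immediate consequence. It remains to show that $U$
does not meet the line $\re s=1$. For this we use a variant of a classical argument
of Littlewood and Siegel on gaps between zeros of $L$-functions, \emph{cf.}
\cite{si}.

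Suppose that $U$ meets this line. Then there is a connected open set $V$, relatively
compact in $U\cap\{\re s>\frac12\}$, which contains a disc in $\re s>6$ as well as a
disc $V'$ with center on the line. The family $\xi(2s-2)P(s)$ has finitely many
poles in $V$. By Lemma~\ref{zeros} the number of zeros of $L(s-\frac12,f)$ in $V$,
counted with multiplicity, is bounded independently of $f\in\cF$.

The set $\cF$ is infinite, by Y.~Motohashi's asymptotic formula for the spectral
mean of $L(\frac12,f)^2$ \cite{mo}. Let $f$ run through $\cF$, so that
$r\to\infty$, and consider the subharmonic functions:
\[ \phi_f(s)=\frac{\log|L(s-\frac12,f)|}{\log r} \, . \]
By the convexity bound they are locally uniformly bounded from above on $\C$, and
they tend to zero uniformly for $\re s>6$. A subsequence therefore converges in
$L^1_{\mathrm{loc}}(\C)$ to a subharmonic function $\phi$. The Laplacian of $\phi_f$
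has mass $O(1/\log r)$ on $V$, so $\phi$ is harmonic on $V$. As $\phi$ vanishes on a
disc, it vanishes on all of $V$.

On the other hand, the functional equation of $L(w,f)$ and Stirling's formula give:
\[ \phi(s)-\phi(2-\bar{s})=2-2\re s \]
for almost all $s\in V'$. The disc $V'$ is stable under $s\mapsto2-\bar{s}$, so the
left hand side is zero. This contradiction completes the proof of
Theorem~\ref{main}.

\end{document}
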